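\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vp}{\varphi}
\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\diam}{diam}
\numberwithin{equation}{section}

\begin{document}

\title{Modulus of Continuity Estimates without Compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To every continuous degenerate elliptic operator on $\R^n$ we attach a canonical operator in one space variable. We prove that the modulus of continuity of any viscosity solution of the parabolic equation is a subsolution of the resulting one-dimensional equation wherever it is finite. No periodicity or decay is assumed. Under mild uniformity hypotheses, Li's structure condition is necessary and sufficient for such an estimate. Without them it is not sufficient, even for periodic solutions. For isotropic fully nonlinear operators we prove the sharp estimate on every complete manifold with Ricci curvature bounded below. As an application, the avoidance principle for noncompact mean curvature flows holds on all such manifolds.
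\end{abstract}

\maketitle

\section{Introduction}

The \emph{modulus of continuity} of a function $u:\R^n\to\R$ is
\[
\w(s)=\sup\left\{\frac{u(x)-u(y)}{2}: |x-y|=2s\right\}.
\]
With this normalization, an odd function of one variable that is increasing and concave for $s>0$ is its own modulus. One-dimensional solutions are therefore the natural extremals for estimates on $\w$.

Andrews and Clutterbuck \cite{AC09a,AC09}, developing the doubling argument of Kru\v{z}kov \cite{Kruzhkov}, showed that the modulus of a periodic solution of a quasilinear parabolic equation is a subsolution of a one-dimensional equation. Their estimate was carried over to compact manifolds in \cite{AC13,AN12} and to viscosity solutions in \cite{Li16,LW17}. Li \cite{Li21} treated periodic solutions of fully nonlinear equations
\begin{equation}\label{eq}
u_t+F(t,x,u,Du,D^2u)=0,
\end{equation}
where the one-dimensional operator is required to satisfy a structure condition. Jeffres and Li \cite{JL25} pointed out that the proof in \cite{Li21} needs a stronger form of that condition. With the stronger form they also treated solutions of elliptic equations that vanish at infinity. In all of these results, compactness provides a pair of points at which the supremum is attained. Porretta and Priola \cite{PP13} obtained Lipschitz bounds on the whole space by other comparison functions, under ellipticity and Lyapunov function hypotheses.

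In this paper we remove the compactness, and we determine exactly which one-dimensional operators can be used. Throughout, $T<\infty$, and $F:[0,T]\times\R^n\times\R\times\R^n\times S(n)\to\R$ is continuous and degenerate elliptic, that is, nonincreasing in its matrix argument.

We write $z=(t,s,a,q,m)$, where $s>0$ and $a,q,m$ stand for $\vp,\vp',\vp''$. For $|x-y|=2s$ put
\[
e=\frac{x-y}{|x-y|},\qquad P=\frac m2\,e\otimes e+\frac{q}{2s}(I-e\otimes e),\qquad N=\begin{pmatrix}P&-P\\-P&P\end{pmatrix}.
\]
Thus $N$ is the Hessian of $2\vp(|x-y|/2)$. For $\delta\ge0$ define
\[
f_\delta(z)=\frac12\inf\big\{F(t,x,r_1,p,X)-F(t,y,r_2,qe,Y)\big\},
\]
where the infimum runs over all configurations satisfying
\begin{equation}\label{config}
\begin{gathered}
|x-y|=2s,\qquad r_1-r_2=2a,\\
(1+|x|)\,|p-qe|\le\delta,\qquad \diag(X,-Y)\le N+\delta I .
\end{gathered}
\end{equation}
In this notation, the structure condition of \cite{Li21} for a continuous operator $f$ reads
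\begin{equation}\label{SC}\tag{SC}
f(z)\le f_0(z)\quad\text{whenever } a>0 .
\end{equation}
We define the \emph{canonical one-dimensional operator} of $F$ to be the lower semicontinuous function
\[
f_F(z)=\liminf_{\delta\downarrow0,\ z'\to z}f_\delta(z')\in[-\infty,\infty).
\]
The modulus of a general solution need not be upper semicontinuous in $(s,t)$, so from now on $\w$ denotes its upper semicontinuous envelope. Our first result needs no further hypothesis on $F$ or $u$.

\begin{theorem}\label{thm main}
Let $u$ be a viscosity solution of \eqref{eq} on $\R^n\times(0,T)$. Then $\w$ is a viscosity subsolution of
\[
\w_t+f_F(t,s,\w,\w',\w'')=0
\]
on the open subset of $(0,\infty)\times(0,T)$ where it is finite. The same holds for the modulus of a pair consisting of a subsolution and a supersolution (see Section \ref{Sec prelim}).
\end{theorem}

To relate $f_F$ to \eqref{SC} we use the following conditions, in which $R>0$ is arbitrary.
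\begin{itemize}
\item[(H1)] $F(t,x,r,p,X)-F(t,x,r,p',X')\to0$ as $(1+|x|)|p-p'|+\|X-X'\|\to0$, uniformly in $(t,x,r)$ and in $|p|,|p'|,\|X\|,\|X'\|\le R$.
\item[(H2)] Either $F$ does not depend on $x$, or $F(t,x,r,p,X-\delta I)-F(t,x,r,p,X)\to0$ as $\delta\downarrow0$, uniformly in $(t,x,r,X)$ and in $|p|\le R$.
\item[(H3)] $F(t,x,r,0,0)$ is bounded for $|r|\le R$.
\end{itemize}
All three hold for every continuous $F(t,p,X)$. They also hold for continuous Bellman--Isaacs operators with bounded diffusion matrices, drifts of linear growth and bounded remaining coefficients. Say that $f$ has \emph{property} (P) if, for every open interval $J\subset(0,T)$ and every viscosity solution of \eqref{eq} on $\R^n\times J$, the modulus is a subsolution of $\w_t+f=0$ where it is finite. Discontinuous solutions are admitted here, so that no comparison principle has to be assumed.

\begin{theorem}\label{thm iff}
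Let $f$ be continuous.
\begin{enumerate}
\item Under {\rm(H1)} and {\rm(H2)}, condition \eqref{SC} is equivalent to $f\le f_F$ on $\{a>0\}$, and it implies {\rm(P)}.
\item Under {\rm(H3)}, property {\rm(P)} implies \eqref{SC}.
\end{enumerate}
\end{theorem}

So under (H1)--(H3) the estimate holds for $f$ if and only if $f$ lies below the canonical operator. One would like \eqref{SC} to be sufficient with no extra hypothesis. This is false: neither (H1) nor (H2) can be omitted.

\begin{theorem}\label{thm examples}
In each of the following cases there are continuous degenerate elliptic operators $F$ and $f$ satisfying \eqref{SC}, and a bounded Lipschitz solution $u$ of \eqref{eq} whose modulus is not a subsolution of $\w_t+f=0$.
\begin{enumerate}
\item $n=2$ and $F$ is of first order, so that {\rm(H2)} holds.
\item $n=3$, both $F$ and $u$ are periodic in $x$, and {\rm(H1)} holds.
\end{enumerate}
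\end{theorem}

Part (2) shows that \cite[Theorem 1.1]{Li21} fails as stated, so the correction in \cite{JL25} is needed for the statement as well as for the proof. The particular operators listed in \cite[Proposition 1.1]{Li21} are not affected. Part (1) shows that the corrected condition does not suffice for general bounded solutions.

The optimal operator can be strictly better than the choices made so far. For Pucci's operator $\mathcal M^+(X)=\sup\{\tr(AX):\lambda I\le A\le\Lambda I\}$, the choice in \cite{Li21} is $f=-\lambda m$.

\begin{prop}\label{prop Pucci}
Let $F=-\mathcal M^+$ and $D=\frac14(\sqrt\lambda+\sqrt\Lambda)^2$. Then $f_0\ge-D\min\{m,0\}$, with equality for $q\ge0$.
\end{prop}

This leads to the exact modulus of continuity for bounded solutions of Pucci's equation (Corollary \ref{cor Pucci}).

On a manifold it is harder to dispense with compactness. Adding an exhaustion function to the test function produces an error involving its Hessian, whereas a lower Ricci bound controls only its Laplacian. We get around this by a conformal change of metric, for which the uncontrolled term becomes an exact derivative along a geodesic. For fully nonlinear isotropic equations on any complete manifold with $\Ric\ge(n-1)\kappa$, we obtain in Theorem \ref{thm mfd} the inequality
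\[
\w_t\le\alpha(\w')\min\{\w'',0\}-(n-1)T_\kappa\,\beta(\w')\,\w' .
\]
This extends the closed case \cite{AC13,LW17,Li21}. For the heat equation, noncompact manifolds can also be handled by coupling \cite{Cranston}. One consequence is a sharp lower bound for the distance between two noncompact weak set flows (Corollary \ref{cor avoid}). Under a lower Ricci bound alone, an estimate of this kind was known when one flow is compact \cite{HW}. White \cite{White} proved one for two noncompact flows in manifolds of bounded geometry.

Section \ref{Sec prelim} recalls the tools we use, and Section \ref{Sec proof} proves Theorem \ref{thm main}. Section \ref{Sec 1D} proves Theorem \ref{thm iff}(1) and Proposition \ref{prop Pucci}. Section \ref{Sec nec} proves Theorem \ref{thm iff}(2) and Theorem \ref{thm examples}. Manifolds are treated in Section \ref{Sec mfd}, and the applications are in Section \ref{Sec Lip}.

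\section{Preliminaries on Viscosity Solutions}\label{Sec prelim}

We use the parabolic semijets $\mathcal P^{2,\pm}$ and their closures $\overline{\mathcal P}^{2,\pm}$ as in \cite[Section 8]{CIL}. A subsolution of \eqref{eq} is an upper semicontinuous $u$ with $\tau+F(t,x,u(x,t),p,X)\le0$ for all $(\tau,p,X)\in\overline{\mathcal P}^{2,+}u(x,t)$. Supersolutions are defined symmetrically. A locally bounded $u$ is a solution if its envelopes $u^*$ and $u_*$ are a subsolution and a supersolution, respectively. For continuous $u$ this is the usual notion.

The \emph{modulus of a pair} $(u,v)$, where $u$ is a subsolution and $v$ a supersolution, is the upper semicontinuous envelope $\w$ of
\[
(s,t)\mapsto\sup\Big\{\tfrac12\big(u(x,t)-v(y,t)\big):|x-y|=2s\Big\}.
\]
The modulus of a solution $u$ is that of $(u^*,u_*)$. It is nonnegative.

We call $\w$ a subsolution of $\w_t+f=0$ if $\vp_t+f(t,s,\w,\vp',\vp'')\le0$ at every local maximum $(s_0,t_0)$ of $\w-\vp$ with $\vp$ smooth. After adding to $\vp$ a constant and $(s-s_0)^4+(t-t_0)^2$, we may assume that for some $\sigma>0$
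\begin{equation}\label{touch}
\w-\vp\le-(s-s_0)^4-(t-t_0)^2\quad\text{on } Q=\{|s-s_0|\le\sigma,\ |t-t_0|\le\sigma\},
\end{equation}
with equality at $(s_0,t_0)$.

\begin{theorem}[{\cite[Theorem 8.3]{CIL}}]\label{thm sums}
Let $u$ be a subsolution and $v$ a supersolution of equations of the form \eqref{eq} with locally bounded operators. Suppose that $\psi$ is smooth and $u(x,t)-v(y,t)-\psi(x,y,t)$ has a local maximum at $(x,y,t)$. Then for each $\delta>0$ there are
\[
(\tau_1,D_x\psi,X)\in\overline{\mathcal P}^{2,+}u(x,t),\qquad(\tau_2,-D_y\psi,Y)\in\overline{\mathcal P}^{2,-}v(y,t)
\]
with $\tau_1-\tau_2=\psi_t$ and $\diag(X,-Y)\le D^2_{x,y}\psi+\delta I$.
\end{theorem}

The side condition on time derivatives in \cite[Theorem 8.3]{CIL} follows here from the differential inequalities. We also need Perron's method, in the form that requires no comparison principle.

\begin{theorem}[{\cite{Ishii}; see \cite[Lemmas 4.2 and 4.4]{CIL}}]\label{thm Perron}
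If $U^-\le U^+$ are a continuous subsolution and supersolution of \eqref{eq} on an open set, then there is a solution $u$ on that set with $U^-\le u\le U^+$.
\end{theorem}

\section{Modulus of Continuity Estimates: Proof of Theorem \ref{thm main}}\label{Sec proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
Let $\w$ be the modulus of a pair $(u,v)$, and let $\vp$ satisfy \eqref{touch}. The function $\rho(x)=\log(1+|x|^2)$ satisfies $(1+|x|)|D\rho|\le4$ and $D^2\rho\le2I$. Write $s=|x-y|/2$. On the closed set where $(s,t)\in Q$, consider
\[
Z_\e=u(x,t)-v(y,t)-2\vp(s,t)-\e\rho(x).
\]
By \eqref{touch},
\begin{equation}\label{Z bound}
Z_\e\le-2(s-s_0)^4-2(t-t_0)^2-\e\rho(x),
\end{equation}
so $Z_\e$ attains its maximum at some $(x_\e,y_\e,t_\e)$. By the definition of $\w(s_0,t_0)$, there are points where $Z_0$ is arbitrarily close to $0$. Hence $\max Z_\e\to0$ as $\e\to0$. It follows from \eqref{Z bound} that $(s_\e,t_\e)\to(s_0,t_0)$ and $\e\rho(x_\e)\to0$. Consequently
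\[
a_\e:=\tfrac12\big(u(x_\e,t_\e)-v(y_\e,t_\e)\big)\to\w(s_0,t_0).
\]

For small $\e$ the maximum is interior, and we apply Theorem \ref{thm sums} with $\delta=2\e$. The two gradients are $p=\vp'e+\e D\rho(x_\e)$ and $\vp'e$, and $\diag(X,-Y)\le N+4\e I$. Thus \eqref{config} holds with $\delta=4\e$, and at $(s_\e,t_\e)$ we get
\begin{align*}
2\vp_t=\tau_1-\tau_2&\le F(t_\e,y_\e,v(y_\e,t_\e),\vp'e,Y)-F(t_\e,x_\e,u(x_\e,t_\e),p,X)\\
&\le-2f_{4\e}(t_\e,s_\e,a_\e,\vp',\vp'').
\end{align*}
Letting $\e\to0$ gives $\vp_t+f_F\le0$ at $(s_0,t_0)$.
\end{proof}

\section{Identifying One-dimensional Operators}\label{Sec 1D}

The matrices in \eqref{config} are unbounded, while (H1) concerns only bounded ones. We truncate them by the sup-convolution of quadratic forms, a device from the proof of the maximum principle in \cite{CIL}. For $\lambda>0$ and $\lambda A\le\frac12I$, put $A^\lambda=A(I-\lambda A)^{-1}$. Then
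\[
A^\lambda(\xi,\xi)=\sup_\zeta\big\{A(\zeta,\zeta)-\lambda^{-1}|\xi-\zeta|^2\big\}.
\]
So $A\mapsto A^\lambda$ is monotone, and it preserves block diagonal form. Looking at eigenvalues, we find
\begin{equation}\label{trunc}
A\le A^\lambda\le A+2\lambda A^2,\qquad\|A^\lambda\|\le\lambda^{-1},\qquad A^\lambda\le(A-\delta I)^\lambda+4\delta I\quad(\delta\ge0).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm iff}(1)]
Since $f_F\le f_0$, the inequality $f\le f_F$ implies \eqref{SC}. Conversely, assume \eqref{SC} and fix $z$ with $a>0$. Choose $z_k\to z$, $\delta_k\to0$, and configurations \eqref{config} along which
\[
E_k:=F(t,x,r_1,p,X)-F(t,y,r_2,qe,Y)\to2f_F(z).
\]
The index $k$ is suppressed in the configurations. We have $\|N\|+\delta_k\le C$ for a fixed $C$, and so $X,-Y\le CI$. Fix a small $\lambda\le1/(2C)$, and set
\[
X'=X^\lambda-4\delta_kI,\qquad Y'=-(-Y)^\lambda+4\delta_kI .
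\]
By \eqref{trunc}, these matrices are bounded independently of $k$, and $\diag(X',-Y')\le N^\lambda$. Ellipticity and (H1) give
\begin{equation}\label{Ek}
E_k\ge F(t,x,r_1,qe,X')-F(t,y,r_2,qe,Y')-o(1)\quad\text{as }k\to\infty .
\end{equation}

Suppose first that $F$ does not depend on $x$. The matrix $N^\lambda$ has the same block form as $N$, with $P$ replaced by
\[
P(I-2\lambda P)^{-1}=\frac{m}{2(1-\lambda m)}\,e\otimes e+\frac{q}{2(s-\lambda q)}(I-e\otimes e).
\]
We apply \eqref{SC} to two points at distance $2(s-\lambda q)$ in the direction $e$, and let $k\to\infty$. This yields
\[
f_F(z)\ge f\Big(t,\,s-\lambda q,\,a,\,q,\,\frac{m}{1-\lambda m}\Big).
\]
Now let $\lambda\to0$.

In the other case of (H2), note that $N^\lambda\le N+2\lambda C^2I$. Thus \eqref{SC} applies to $X'-2\lambda C^2I$ and $Y'+2\lambda C^2I$. By (H2), passing to these matrices changes the right side of \eqref{Ek} by an amount that tends to $0$ with $\lambda$, uniformly in $k$. Again $f_F(z)\ge f(z)$.

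Theorem \ref{thm main} now gives the inequality required in (P) at contact points where $\w>0$. At a contact point where $\w=0$, the test function has a local minimum, so $\vp_t=q=0$ and $m\ge0$. Apply \eqref{SC} with $X=Y=0$ and let $a\downarrow0$. We get $2f(t,s,0,0,m)\le F(t,x,0,0,0)-F(t,y,0,0,0)$. Exchanging $x$ and $y$ shows that $f(t,s,0,0,m)\le0$, as required.
\end{proof}

\begin{remark}
Only configurations with $r_1=u(x_\e,t_\e)$ and $r_2=v(y_\e,t_\e)$ occur in Section \ref{Sec proof}. For bounded solutions, uniformity in $r$ is therefore needed only on bounded sets. If $u$ is periodic, or vanishes uniformly at infinity and $\w(s_0,t_0)>0$, then $x_\e$ stays bounded and (H1) is superfluous. The condition of \cite{JL25} allows $N+\e N^2$ in place of $N$ at a cost $O(\e)$. If this cost is locally uniform in $z$, it can replace (H2), because $N^\lambda\le N+2\lambda N^2$. In this way the results of \cite{JL25} are recovered.
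\end{remark}

The next proof is a coupling computation of the kind used in \cite{AC09,PP13}.

\begin{proof}[Proof of Proposition \ref{prop Pucci}]
The matrix inequality says that
\begin{equation}\label{quad}
X(\xi,\xi)-Y(\eta,\eta)\le P(\xi-\eta,\xi-\eta)\quad\text{for all }\xi,\eta .
\end{equation}
In particular $X\le Y$, so $f_0\ge0$. Let $m<0$, and take coordinates with $e=e_1$.

Given $\lambda I\le A\le\Lambda I$, put $\Sigma=A^{1/2}$. Choose a unit vector $w$ with $\Sigma w=\mu e_1$ and $\mu>0$. Then $\mu\ge\sqrt\lambda$, and $w$ is orthogonal to all rows of $\Sigma$ except the first. Form $\Sigma'$ by replacing the first row with $-\sqrt\Lambda\,w$. The matrix $B=\Sigma'\Sigma'^{T}$ is block diagonal, with blocks $\Lambda$ and the compression of $A$ to $e_1^\perp$. Hence $\lambda I\le B\le\Lambda I$.

The only nonzero row of $\Sigma-\Sigma'$ is the first. Call it $b$; then $|b|\ge b\cdot w=\mu+\sqrt\Lambda$. Summing \eqref{quad} over the columns of $\Sigma$ and $\Sigma'$ gives
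\[
\tr(AX)-\mathcal M^+(Y)\le\tr(AX)-\tr(BY)\le\tfrac m2|b|^2\le2Dm .
\]
Taking the supremum over $A$, we obtain $f_0\ge-Dm$.

For $q\ge0$, equality is attained by $X=Y=0$ if $m\ge0$. If $m<0$, it is attained by
\[
X=\tfrac m2\big(1+\sqrt{\Lambda/\lambda}\big)e\otimes e,\qquad Y=-\tfrac m2\big(1+\sqrt{\lambda/\Lambda}\big)e\otimes e .\qedhere
\]
\end{proof}

\section{Necessity of the Structure Condition and Counterexamples}\label{Sec nec}

\begin{proof}[Proof of Theorem \ref{thm iff}(2)]
Suppose that \eqref{SC} fails at $z_0=(t_0,s_0,a,q,m)$, where $a>0$ and $0<t_0<T$. Then there is a configuration \eqref{config} with $\delta=0$, at points $x_0,y_0$, and a number $c$ such that
\begin{equation}\label{fail}
-2f(z_0)<2c<F(t_0,y_0,r_2,qe,Y)-F(t_0,x_0,r_1,qe,X).
\end{equation}
Decreasing $X$ and increasing $Y$ slightly, we may assume that $\diag(X,-Y)<N$.

Put $\vp(s)=a+q(s-s_0)+\frac m2(s-s_0)^2$ and $\bar r=(r_1+r_2)/2$. Let $Q_1,Q_2$ be the quadratic polynomials with $2$-jets $(r_1,qe,X)$ at $x_0$ and $(r_2,qe,Y)$ at $y_0$. By Taylor's formula there are $\eta>0$ and small disjoint balls $B_1\ni x_0$, $B_2\ni y_0$ such that, with $s=|x-y|/2$,
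\[
Q_1(x)-Q_2(y)\le2\vp(s)-2\eta(s-s_0)^2\quad\text{on }B_1\times B_2 .
\]
We also arrange that $|Q_i-r_i|\le a/4$ on $B_i$. Take smooth cutoffs $0\le\chi_i\le1$ supported in $B_i$, equal to $1$ near $x_0$ and $y_0$ respectively, and set
\[
u_0=\bar r+\chi_1(Q_1-\bar r)+\chi_2(Q_2-\bar r).
\]
On $B_1\times B_2$ we have $u_0(x)-u_0(y)\le Q_1(x)-Q_2(y)$. For all other pairs, $u_0(x)-u_0(y)\le5a/4$. So the modulus of $u_0$ is at most $\vp(s)-\eta(s-s_0)^2$ for $s$ near $s_0$.

Let $H(x)=-F(t_0,x,u_0,Du_0,D^2u_0)$. By (H3) and \eqref{fail}, we can choose smooth functions $w^-<H<w^+$ such that
\[
2c':=w^-(x_0)-w^+(y_0)>2c
\]
and $w^\pm=\pm C$ outside a compact set. Here $C$ exceeds the supremum of $|F(t,x,r,0,0)|$ over $|r-\bar r|\le1$. For small $t-t_0>0$, the functions $U^\pm=u_0+(t-t_0)w^\pm$ are a classical supersolution and subsolution. Theorem \ref{thm Perron} gives a solution between them. Its modulus satisfies
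\[
\w(s_0,t)\ge a+c'(t-t_0),\qquad \w(s,t)\le\vp(s)-\eta(s-s_0)^2+C'(t-t_0)
\]
for $s$ in a fixed compact neighborhood of $s_0$.

For small $\tau>0$, consider on this neighborhood, and for $t_0<t<t_0+\tau$, the function
\[
\w(s,t)-\vp(s)-c(t-t_0)-\frac{\e}{t_0+\tau-t}.
\]
Choose $\e>0$ so small that it is positive at $(s_0,t_0+\tau/2)$. It is negative near both ends of the time interval. Wherever it is positive, $(s-s_0)^2$ and $|\w-\vp|$ are $O(\tau)$. Hence it has an interior maximum, and there (P) gives $c+f(t,s,\w,\vp'(s),m)\le0$. Letting $\tau\to0$, we obtain $c+f(z_0)\le0$. This contradicts \eqref{fail}.
\end{proof}

Both counterexamples use a time-independent solution $u$ and an operator
\begin{equation}\label{template}
F=K(r-u(x))+\Gamma(x,p,X),\qquad|\Gamma|\le1 .
\end{equation}
For a configuration \eqref{config} with $\delta=0$, the quantity in the definition of $f_0$ is then
\begin{equation}\label{diff}
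K\big(2a-u(x)+u(y)\big)+\Gamma(x,qe,X)-\Gamma(y,qe,Y).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm examples}(1)]
Let $u(x)=\frac14(3+\tanh x_2)\sin x_1$. Then $|u|<1$, and $\partial_2u$ has the same sign as $u$. Choose an odd continuous $h:\R\to[-1,1]$ that vanishes on $[0,\frac14]$ and equals $1$ on $[\frac12,\infty)$. Set $K=6$ and
\[
\Gamma(x,p)=h(u(x))\min\Big\{1,\Big(1-\frac{p_2}{\partial_2u(x)}\Big)_+\Big\},
\]
with $\Gamma=0$ where $|u|\le\frac14$. Then $\Gamma$ is continuous and $\Gamma(x,Du(x))=0$, so $u$ solves \eqref{eq}.

If $u(x)\ge\frac12$ and $u(y)\le-\frac12$, then $\Gamma(x,p)\ge0\ge\Gamma(y,p)$. Moreover, $\Gamma(x,p)=1$ when $p_2\le0$, and $\Gamma(y,p)=-1$ when $p_2\ge0$. For all other pairs, $u(x)-u(y)\le\frac32$. In both cases \eqref{diff} is at least $12a-11$. Thus $f=6a-\frac{11}2$ satisfies \eqref{SC}. But the constant $1$ touches $\w$ from above at $s=\pi/2$, and there $f=\frac12>0$.
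\end{proof}

\begin{proof}[Proof of Theorem \ref{thm examples}(2)]
The solution will have a ridge near its high point and a perpendicular valley near its low point. This will prevent any pair of its jets there from satisfying the matrix inequality exactly.

\emph{Step 1: the local model.} For a large constant $c$, put
\[
w(\xi,\zeta)=1+\log\zeta+\frac{\xi^2}{4\zeta^2}-c\xi^4 .
\]
For $x$ within $\frac1{100}$ of $x^0=(0,0,1)$ and $y$ within $\frac1{100}$ of $y^0=(0,0,-1)$, define
\[
u_+(x)=w(x_2,x_3)-|x_1|,\qquad u_-(y)=-w(y_1,-y_3)+|y_2| .
\]
Write $(\xi_1,\zeta_1)=(x_2,x_3)$, $(\xi_2,\zeta_2)=(y_1,-y_3)$ and $\mu=\max\{\xi_1^2,\xi_2^2\}$. In this step $C$ denotes absolute constants. We claim two facts for large $c$.
\begin{itemize}
\item[(a)] $u_+(x)-u_-(y)\le2+2\log(|x-y|/2)$, with equality only if $x=-y$ lies on the third coordinate axis.
\item[(b)] Suppose that $x_1=y_2=0$, $p=k(x-y)$, $(p_2,p_3)=Dw(\xi_1,\zeta_1)$ and $(-p_1,p_3)=Dw(\xi_2,\zeta_2)$. Then $w_{\xi\xi}(\xi_1,\zeta_1)=w_{\xi\xi}(\xi_2,\zeta_2)=k$.
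\end{itemize}

For (a), first let $x_1=y_2=0$. Then $|x-y|^2=(\zeta_1+\zeta_2)^2+\xi_1^2+\xi_2^2$. Expanding the logarithms bounds the left side minus the right side by
\[
-\tfrac15(\zeta_1-\zeta_2)^2+C|\zeta_1-\zeta_2|\mu+(C-c)\mu^2 .
\]
For large $c$ this is negative unless $\zeta_1=\zeta_2$ and $\mu=0$. Restoring $x_1$ and $y_2$ lowers the left side by $|x_1|+|y_2|$, and changes the right side by at most half as much.

For (b), the hypotheses say that, for $i=1,2$,
\[
\xi_i\Big(\frac1{2\zeta_i^2}-4c\xi_i^2-k\Big)=0,\qquad\frac1{\zeta_i}-\frac{\xi_i^2}{2\zeta_i^3}=k(\zeta_1+\zeta_2).
\]
The second pair of equations gives $|\zeta_1-\zeta_2|\le C\mu$ and $|k-1/(2\zeta_i^2)|\le C\mu$. If $\mu>0$, the first pair then gives $4c\mu\le C\mu$, which is false for large $c$. Hence $\mu=0$ and $k=1/(2\zeta_i^2)=w_{\xi\xi}(0,\zeta_i)$.

\emph{Step 2: the solution.} Fix $c$. Let $B^+_\sigma$ and $B^-_\sigma$ be the closed balls of radius $\sigma$ about $x^0$ and $y^0$, where $\sigma\le\frac1{100}$ is so small that $|u_\pm\mp1|\le\frac1{10}$ on $B^\pm_\sigma$. Take smooth cutoffs $0\le\chi_\pm\le1$ supported in $B^\pm_\sigma$ and equal to $1$ on $B^\pm_{\sigma/2}$. Let $u$ be the $10\mathbb Z^3$-periodic extension of $\chi_+u_++\chi_-u_-$.

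By (a), $\w(s)=1+\log s$ near $s=1$. At $s=1$ the supremum is attained only at lattice translates of $(x^0,y^0)$. By compactness there are $\sigma_1\in(0,\sigma]$ and $d_0>0$ such that
\begin{equation}\label{deficit}
2\w(s)-u(x)+u(y)\ge d_0\quad\text{if }|x-y|=2s,\ |s-1|\le\sigma_1,
\end{equation}
unless a lattice translate of $(x,y)$ lies in $B^+_{\sigma/4}\times B^-_{\sigma/4}$.

\emph{Step 3: the jets are never admissible.} Define
\begin{align*}
g_1(x,p,X)&=|x_1|(1-|p_1|)_++|(p_2,p_3)-Dw(\xi_1,\zeta_1)|+\big(w_{\xi\xi}(\xi_1,\zeta_1)-X_{22}\big)_+,\\
g_2(y,p,Y)&=|y_2|(1-|p_2|)_++|(-p_1,p_3)-Dw(\xi_2,\zeta_2)|+\big(w_{\xi\xi}(\xi_2,\zeta_2)+Y_{11}\big)_+ .
\end{align*}
Then $g_1$ vanishes on all superjets of $u_+$, and $g_2$ vanishes on all subjets of $u_-$.

Let $(x,y)\in B^+_{\sigma/4}\times B^-_{\sigma/4}$, $|q-1|\le\sigma_1$, $m\le0$, and $\diag(X,-Y)\le N$. Put $k=q/|x-y|\in[\frac13,1]$ and $p=qe=k(x-y)$, and note that $|p_1|,|p_2|<1$. Let $g=g_1(x,p,X)+g_2(y,p,Y)$. If the first two terms of both $g_1$ and $g_2$ vanish, then (b) applies. By compactness in $(x,y,q)$, there is therefore a continuous increasing $\vartheta$ with $\vartheta(0)=0$ and $|w_{\xi\xi}(\xi_i,\zeta_i)-k|\le\vartheta(g)$. Consequently
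\[
k-X_{22}\le g+\vartheta(g),\qquad k+Y_{11}\le g+\vartheta(g).
\]
Since $P\le kI$, the matrix inequality gives $(k-X_{ii})(k+Y_{ii})\ge k^2$, with both factors positive. With $R=\min\{(-X_{11})_+,(Y_{22})_+\}$, we conclude that
\[
g+\vartheta(g)\ge\frac1{9(1+R)} .
\]
So $g\ge2\epsilon(R)$ for a fixed positive, continuous, decreasing function $\epsilon$. In particular,
\begin{equation}\label{alt}
g_1\ge\epsilon\big((-X_{11})_+\big)\quad\text{or}\quad g_2\ge\epsilon\big((Y_{22})_+\big).
\end{equation}

\emph{Step 4: the operators.} Take cutoffs $0\le\theta_\pm\le1$ supported in the interior of $B^\pm_{\sigma/2}$ and equal to $1$ on $B^\pm_{\sigma/4}$. Let $\Gamma$ be the periodic extension of
\[
\theta_+(x)\min\Big\{1,\frac{g_1(x,p,X)}{\epsilon((-X_{11})_+)}\Big\}-\theta_-(x)\min\Big\{1,\frac{g_2(x,p,X)}{\epsilon((X_{22})_+)}\Big\},
\]
and define $F$ by \eqref{template} with $K=3/d_0$. Then $F$ is continuous, periodic and degenerate elliptic, and it satisfies (H1). Since $\Gamma\le0$ on superjets of $u$ and $\Gamma\ge0$ on subjets, $u$ is a solution.

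The quantity \eqref{diff} is always at least $2K(a-\w(s))-2$. In the region $|s-1|,|q-1|\le\sigma_1$, $m\le0$, it is at least $2K(a-\w(s))+1$, by \eqref{deficit} or \eqref{alt}. Choose a continuous $0\le\chi(s,q,m)\le1$ that is supported in this region, is nonincreasing in $m$, and has $\chi(1,1,-1)=1$. Then
\[
f=K(a-\w(s))-1+\tfrac32\chi(s,q,m)
\]
is continuous and degenerate elliptic, and it satisfies \eqref{SC}. Yet $\w=1+\log s$ near $s=1$, and $\w_t+f=\frac12>0$ at $s=1$.
\end{proof}

\section{Extensions to Complete Riemannian Manifolds}\label{Sec mfd}

Let $(M^n,g)$, $n\ge2$, be complete and connected, with $\Ric\ge(n-1)\kappa g$. Let $\sn_\kappa$ solve $j''+\kappa j=0$ with $j(0)=0$ and $j'(0)=1$. Put $\cs_\kappa=\sn_\kappa'$ and $T_\kappa=\kappa\sn_\kappa/\cs_\kappa$. Let $S_\kappa=\pi/(2\sqrt\kappa)$ if $\kappa>0$, and $S_\kappa=\infty$ otherwise.

We consider the isotropic equations
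\begin{equation}\label{eq mfd}
u_t+G\big(t,|Du|,\,D^2u(\nu,\nu),\,\Delta u-D^2u(\nu,\nu)\big)=0,\qquad\nu=\frac{Du}{|Du|}.
\end{equation}
Here $G(t,q,A,B)$ is continuous on $[0,T]\times[0,\infty)\times\R^2$ and nonincreasing in $A$ and $B$. At a jet with zero gradient, the viscosity inequality is required for some unit vector $\nu$. This is the usual definition by semicontinuous envelopes. Let $\alpha(t,q)$ and $\beta(t,q)$ be continuous nonnegative functions such that, for $b\ge0$,
\begin{equation}\label{E}\tag{E}
\begin{gathered}
G(t,q,A,B)-G(t,q,A+b,B)\ge\alpha b,\\
\kappa\,\big[G(t,q,A,B)-G(t,q,A,B+b)-\beta b\big]\ge0 .
\end{gathered}
\end{equation}
The operators $G=-\alpha A-\beta B$ of \cite{AC13} satisfy \eqref{E}. When $\kappa=0$, every $G$ satisfies it with $\alpha=0$.

For a subsolution $u$ and a supersolution $v$, we now let $\w$ be the upper semicontinuous envelope of
\[
\sup\Big\{\tfrac12\big(u(x,t)-v(y,t)\big):d(x,y)\le2s\Big\}.
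\]
It is nondecreasing in $s$. It agrees with the earlier definition whenever that one is nondecreasing, as is assumed in \cite{Li21}.

\begin{theorem}\label{thm mfd}
Assume \eqref{E}. On the subset of $(0,S_\kappa)\times(0,T)$ where it is finite, $\w$ is a viscosity subsolution of
\begin{equation}\label{1D mfd}
\w_t=\alpha(t,|\w'|)\min\{\w'',0\}-(n-1)T_\kappa(s)\,\beta(t,|\w'|)\,\w' .
\end{equation}
\end{theorem}

We use two known consequences of the Ricci bound.

First, by \cite[Chapter I, Theorem 4.2]{SY} and a rescaling, there is a smooth proper function $\rho\ge0$ on $M$ with $|\nabla\rho|\le1$ and $|\Delta\rho|\le1$. If $M$ is compact we take $\rho=0$.

Second, if $d(o,x)\le1$, there is a smooth function $w\ge d(o,\cdot)^2$ near $x$, with equality at $x$, such that at $x$
\begin{equation}\label{Calabi}
|\nabla w|=2d(o,x),\qquad\nabla^2w(\nu,\nu)=2,\qquad\Delta w-\nabla^2w(\nu,\nu)\le C_0(n,\kappa)
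\end{equation}
for every unit $\nu$ with $\nabla w=|\nabla w|\nu$. For $x=o$ take $w=d(o,\cdot)^2$. Otherwise use Calabi's choice $w=(d(o,o')+d(o',\cdot))^2$, where $o'$ is a midpoint of $o$ and $x$, together with Laplacian comparison.

Localization by a conformal factor goes back to Ilmanen's localized avoidance principle (see \cite[Appendix C]{CCMS}), which requires bounds on the Hessian of the factor. The next lemma shows that for a slowly varying factor a bound on the Laplacian is enough. The integration by parts in its proof is familiar from Bakry--\'Emery geometry; compare \cite{AN12}.

\begin{lemma}\label{lem conf}
Let $0<\delta\le1$, $h=\delta\rho$ and $\tilde g=e^{2h}g$. If $\gamma:[0,\ell]\to M$ is a unit speed $\tilde g$-geodesic and $j$ is smooth, then
\[
\int_0^\ell j^2\,\widetilde{\Ric}(\gamma',\gamma')\ge(n-1)(\kappa-\delta)\int_0^\ell j^2e^{-2h}-(n-2)\delta\Big(j(0)^2+j(\ell)^2+2\int_0^\ell|jj'|\Big).
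\]
\end{lemma}

\begin{proof}
The formulas for a conformal change are
\begin{align}
\widetilde{\Ric}&=\Ric-(n-2)(\nabla^2h-dh\otimes dh)-\big(\Delta h+(n-2)|\nabla h|^2\big)g,\notag\\
\widetilde\nabla^2\psi&=\nabla^2\psi-dh\otimes d\psi-d\psi\otimes dh+\langle\nabla h,\nabla\psi\rangle g.\label{conf Hess}
\end{align}
Taking $\psi=h$, we find
\[
\widetilde{\Ric}+(n-2)\widetilde\nabla^2h=\Ric-(\Delta h)g-(n-2)\,dh\otimes dh\ge(n-1)(\kappa-\delta)g .
\]
Along $\gamma$ we have $g(\gamma',\gamma')=e^{-2h}$, $\widetilde\nabla^2h(\gamma',\gamma')=(h\circ\gamma)''$ and $|(h\circ\gamma)'|\le\delta$. Multiply by $j^2$ and integrate the term $j^2(h\circ\gamma)''$ by parts.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm mfd}]
Let $\vp$ satisfy \eqref{touch}, and put $q=\vp'(s_0,t_0)$ and $m=\vp''(s_0,t_0)$. Since $\w$ is nondecreasing, $q\ge0$, and $m\ge0$ if $q=0$. Choose $x_k,y_k$ and $(s_k,t_k)\to(s_0,t_0)$ such that
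\begin{equation}\label{near max}
d(x_k,y_k)\le2s_k,\qquad u(x_k,t_k)-v(y_k,t_k)\to2\vp(s_0,t_0).
\end{equation}

\emph{Step 1: localization when $q>0$.} Shrink $Q$ so that $\vp'\ge q/2$ on $Q$. Then $d(x_k,y_k)\to2s_0$. Otherwise the limit in \eqref{near max} would be at most $2\vp(s_1,t_0)$ for some $s_1<s_0$.

Let $d_\delta\ge d$ be the distance of the complete metric $\tilde g$ of Lemma \ref{lem conf}. Put $s=d_\delta(x,y)/2$. On the set where $(s,t)\in Q$, define
\[
Z_\delta=u(x,t)-v(y,t)-2\vp(s,t).
\]
With $s'=\max\{d(x,y)/2,\,s_0-\sigma\}\le s$, we have
\begin{equation}\label{Zdelta}
Z_\delta\le2(\w-\vp)(s',t)-q(s-s')\le-2(s'-s_0)^4-2(t-t_0)^2-q(s-s').
\end{equation}
For fixed $k$, $d_\delta(x_k,y_k)\to d(x_k,y_k)$ as $\delta\to0$. Hence $\sup Z_\delta\to0$.

Consider the set where $Z_\delta\ge\sup Z_\delta-\delta$. By \eqref{Zdelta}, uniformly on this set, $t\to t_0$ and both $d(x,y)$ and $d_\delta(x,y)$ tend to $2s_0$. Along a minimizing $\tilde g$-geodesic from $y$ to $x$, the function $h$ varies by at most $C\delta$. Therefore $d_\delta(x,y)\ge e^{h(x)-C\delta}d(x,y)$, and so $h(x)\to0$ uniformly. As $\rho$ is proper, the set is compact for small $\delta$.

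Thus $Z_\delta$ has an interior maximum $(x,y,t)$. Let $\gamma:[0,\ell]\to M$ be a minimizing unit speed $\tilde g$-geodesic from $y$ to $x$. As $\delta\to0$, we have $\ell\to2s_0$, $t\to t_0$, and $h\to0$ uniformly on $\gamma$.

\emph{Step 2: the inequality when $q>0$.} We build a smooth upper support for the distance, as in \cite{AC13,LW17}. The frame, the exponential maps and the curvature tensor below are those of $\tilde g$. Let $E_1,\dots,E_n=\gamma'$ be a parallel orthonormal frame along $\gamma$. Let $\xi$ and $\eta$ be the corresponding normal coordinates at $x$ and $y$. Put $j_1(\tau)=\sn_\kappa(\tau)/\sn_\kappa(\ell)$ and $j_2(\tau)=j_1(\ell-\tau)$, and define
\[
V^\perp=\sum_{i<n}(\xi_ij_1+\eta_ij_2)E_i,\qquad V=V^\perp+\Big(\xi_n\frac\tau\ell+\eta_n\Big(1-\frac\tau\ell\Big)\Big)E_n .
\]
Let $L(\xi,\eta)$ be the $\tilde g$-length of $\tau\mapsto\exp_{\gamma(\tau)}V(\tau)$. It is smooth near $0$, and it bounds the $d_\delta$-distance of the endpoints from above. The variation formulas give
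\[
L=\ell+\xi_n-\eta_n+\tfrac12\mathcal I(V^\perp)+O(|\xi|^3+|\eta|^3),
\]
where $\mathcal I(W)=\int_0^\ell\big(|W'|^2-\tilde R(W,\gamma',\gamma',W)\big)$ is the index form.

Since $\vp'>0$, the function $u-v-2\vp(L/2,t)$ has a local maximum at $\xi=\eta=0$ and time $t$. Theorem \ref{thm sums} gives jets $(\tau_1,\vp'e_n,\tilde X)$ of $u$ and $(\tau_2,\vp'e_n,\tilde Y)$ of $v$ in these coordinates. They satisfy $\tau_1-\tau_2=2\vp_t$ and
\begin{equation}\label{second var}
\tilde X(\xi,\xi)-\tilde Y(\eta,\eta)\le\tfrac12\vp''(\xi_n-\eta_n)^2+\vp'\,\mathcal I(V^\perp)+\delta(|\xi|^2+|\eta|^2).
\end{equation}

With respect to $g$, the two gradients have lengths $q_1=e^{h(x)}\vp'$ and $q_2=e^{h(y)}\vp'$, both tending to $q$. The frame $e^hE_i$ is $g$-orthonormal. By \eqref{conf Hess}, the last two arguments of $G$ at $x$ are
\[
A_1=e^{2h(x)}\tilde X_{nn}+O(\delta),\qquad B_1=e^{2h(x)}\sum_{i<n}\tilde X_{ii}+O(\delta).
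\]
The arguments $A_2,B_2$ at $y$ are given by the same formulas with $h(y)$ and $\tilde Y$.

Fix $c_1,c_2\in\R$, and insert $\xi=c_1e^{h(x)}e_i$ and $\eta=c_2e^{h(y)}e_i$ in \eqref{second var}. The choice $i=n$ gives
\begin{equation}\label{A ineq}
c_1^2A_1-c_2^2A_2\le\tfrac m2(c_1-c_2)^2+o(1).
\end{equation}
For $i<n$ we have $V^\perp=jE_i$, where $j=c_1e^{h(x)}j_1+c_2e^{h(y)}j_2$. By Lemma \ref{lem conf},
\[
\sum_{i<n}\mathcal I(jE_i)\le(n-1)\int_0^\ell(j'^2-\kappa j^2)+o(1)=(n-1)\,jj'\Big|_0^\ell+o(1).
\]
Therefore
\begin{equation}\label{B ineq}
c_1^2B_1-c_2^2B_2\le(n-1)q\,\frac{(c_1^2+c_2^2)\cs_\kappa(2s_0)-2c_1c_2}{\sn_\kappa(2s_0)}+o(1).
\end{equation}

Take $(c_1,c_2)=(1,0)$, $(0,1)$ and $(1,\pm1)$ in \eqref{A ineq} and \eqref{B ineq}. We obtain $A_1,B_1\le C$ and $A_2,B_2\ge-C$, and
\begin{equation}\label{AB}
A_1-A_2\le2\min\{m,0\}+o(1),\qquad B_1-B_2\le-2(n-1)T_\kappa(s_0)q+o(1).
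\end{equation}
Enlarge $C$ so that it exceeds the absolute values of the two leading terms in \eqref{AB}. Replace $A_1,B_1$ by their maxima with $-2C$, and $A_2,B_2$ by their minima with $2C$. This preserves \eqref{AB}. By the monotonicity of $G$, it also preserves the inequality
\[
2\vp_t=\tau_1-\tau_2\le G(t,q_2,A_2,B_2)-G(t,q_1,A_1,B_1).
\]
All arguments are now bounded, so we may pass to the limit along a sequence $\delta\to0$. Using \eqref{AB} and then \eqref{E}, we get at $(s_0,t_0)$
\begin{align*}
2\vp_t&\le G(t_0,q,A_2,B_2)-G\big(t_0,q,A_2+2\min\{m,0\},B_2-2(n-1)T_\kappa q\big)\\
&\le2\alpha\min\{m,0\}-2(n-1)T_\kappa\beta q .
\end{align*}

\emph{Step 3: the case $q=m=0$.} Fix $\e>0$. By Taylor's formula and the monotonicity of $\w$, there are $\sigma\in(0,1)$ and a quadratic polynomial $\theta(t)$, with the same value and derivative as $\vp(s_0,\cdot)$ at $t_0$, such that
\[
\w(s,t)\le\theta(t)+\e(s-s_0)_+^2\quad\text{for }0<s\le s_0+2\sigma,\ |t-t_0|\le\sigma .
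\]
Put $d_1=d(x,x_k)$ and $d_2=d(y,y_k)$. On the compact set $d_1,d_2,|t-t_0|\le\sigma$, the triangle inequality gives
\[
u(x,t)-v(y,t)\le2\theta(t)+\e(d_1^2+d_2^2)+o(1)\quad\text{as }k\to\infty .
\]
In view of \eqref{near max}, the function
\[
u(x,t)-v(y,t)-2\theta(t)-(t-t_0)^2-2\e(d_1^2+d_2^2)
\]
therefore has a maximum at which $d_1,d_2\to0$ and $t\to t_0$.

Replace $d_1^2$ and $d_2^2$ by the supports in \eqref{Calabi}, and apply Theorem \ref{thm sums} in normal coordinates with $\delta=\e$. The gradients tend to $0$, while $A_1,B_1\le C\e$ and $A_2,B_2\ge-C\e$ with $C=C(n,\kappa)$. Letting $k\to\infty$ gives
\[
2\vp_t(s_0,t_0)\le G(t_0,0,-C\e,-C\e)-G(t_0,0,C\e,C\e).
\]
Hence $\vp_t(s_0,t_0)\le0$.

\emph{Step 4: the case $q=0$, $m>0$.} We use the reduction of Barles and Georgelin \cite{BG}. Maximize $\w(s,t)-\vp(\hat s,t)-k(s-\hat s)^4$ over $(s,t),(\hat s,t)\in Q$. By \eqref{touch}, the maximum points $(s_k,\hat s_k,t_k)$ tend to $(s_0,s_0,t_0)$.

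The function $\vp(\hat s_k,t)+k(s-\hat s_k)^4$ is a test function for $\w$ at $(s_k,t_k)$, and it is convex in $s$. Its slope there is $q_k=4k(s_k-\hat s_k)^3=\vp'(\hat s_k,t_k)$, which is nonnegative and tends to $0$. If $q_k>0$, Step 2 gives $\vp_t(\hat s_k,t_k)\le Cq_k$. If $q_k=0$, then $s_k=\hat s_k$, and Step 3 gives $\vp_t(\hat s_k,t_k)\le0$. So $\vp_t(s_0,t_0)\le0$, which is the required inequality.
\end{proof}

\section{Lipschitz Bounds, Gradient Estimates and Avoidance}\label{Sec Lip}

We begin in $\R^n$. The estimate below was proved in \cite{Li21} for periodic solutions, with $\lambda$ in place of $D=\frac14(\sqrt\lambda+\sqrt\Lambda)^2$.

\begin{corollary}\label{cor Pucci}
Let $u$ be a continuous viscosity solution of $u_t=\mathcal M^+(D^2u)$ on $\R^n\times(0,T)$ with finite oscillation $\Theta$. Then
\[
|u(x,t)-u(y,t)|\le\Theta\erf\Big(\frac{|x-y|}{4\sqrt{Dt}}\Big),\qquad|Du|\le\frac{\Theta}{(\sqrt\lambda+\sqrt\Lambda)\sqrt{\pi t}} .
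\]
The first bound is sharp for every value of $|x-y|$ and $t$, and so is the second for every $t$.
\end{corollary}

\begin{proof}
By the Krylov--Safonov estimate \cite{Wang}, $u$ is uniformly continuous on compact time intervals. So $\w$ is bounded and continuous, and $\w(0,t)=0$. By Theorem \ref{thm iff} and Proposition \ref{prop Pucci}, $\w_t\le D\w''$. Compare $\w$ with $\frac\Theta2\erf\big(s/(2\sqrt{D(t-\tau)})\big)$ for $t>\tau$, and let $\tau\to0$.

For sharpness, take the solution $W(x_1/\sqrt t)$, where $W'(\xi)=e^{-\xi^2/4\Lambda}$ for $\xi\le0$ and $W'(\xi)=e^{-\xi^2/4\lambda}$ for $\xi\ge0$. Equality holds at $x=\sqrt\lambda\,\xi e_1$ and $y=-\sqrt\Lambda\,\xi e_1$.
\end{proof}

We return to the setting of Section \ref{Sec mfd}. A solution on a noncompact manifold is not known in advance to stay uniformly continuous, so the boundary $s=0$ needs care. It is here that we use the term $\min\{\w'',0\}$ in \eqref{1D mfd}, which allows us to flatten the barrier near $s=0$.

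\begin{prop}\label{prop comparison}
Assume \eqref{E}. Let $u$ and $v$ be a bounded subsolution and supersolution of \eqref{eq mfd}, upper and lower semicontinuous respectively on $M\times[0,T)$. Let $0<S<S_\kappa$ and $c\ge0$. Let $\vp$ be a smooth supersolution of \eqref{1D mfd} on $[0,S]\times[0,T]$ with $\vp(0,t)=0$ and $\vp'\ge0$. Assume that either $\diam M\le2S$, or $\sup u-\inf v\le2\vp(S,t)+2c$ for all $t$. If
\[
u(x,t)-v(y,t)\le2\vp\big(d(x,y)/2,t\big)+2c\quad\text{whenever }d(x,y)\le2S
\]
holds at $t=0$, then it holds for all $t\in[0,T)$.
\end{prop}

\begin{proof}
Fix $\e>0$, and let $\sigma\in(0,1)$ be small depending on $\e$. Choose a smooth $\theta$ with $0\le\theta'\le1$, $\theta=0$ on $[0,\sigma]$, and $\theta(s)=s-2\sigma$ for $s\ge3\sigma$. On $[0,S+2\sigma]\times[0,T)$ define
\[
\psi(s,t)=\vp(\theta(s),t)+c+\frac\e{T-t}.
\]
For small $\sigma$, this is a strict supersolution of \eqref{1D mfd}. For $s\ge3\sigma$ this follows from the continuity of $T_\kappa$. For $s\le3\sigma$ we have $\psi_t\ge\e/T^2-O(\sigma)$, because $\vp_t(0,t)=0$. The right side of \eqref{1D mfd} is at most $O(\sigma)$ there, because $T_\kappa(0)=0$ and $\psi'$ is bounded independently of $\sigma$.

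Next we treat small times. For $o\in M$ and $K=\sigma^{-2}(\sup u-\inf u)$, compare $u$ on $\overline B(o,\sigma)\times[0,T)$ with
\[
\sup_{\overline B(o,\sigma)}u(\cdot,0)+Kd(o,\cdot)^2+Ct+\frac{\e'}{T-t},\qquad\e'>0 .
\]
This function dominates $u$ on the parabolic boundary. By \eqref{Calabi}, the difference has no interior maximum once $C>-G(t,q,2K,C_0K)$ for all $t$ and $q\le2K$. Hence $u(o,t)\le\sup_{\overline B(o,\sigma)}u(\cdot,0)+Ct$, with $C$ independent of $o$. The symmetric bound holds for $v$. It follows that
\[
\w(s,t)\le\vp\big(\min\{s+\sigma,S\},0\big)+c+Ct .
\]
Since $\theta(s)\ge s-2\sigma$, we conclude that $\w<\psi$ for all $s$ and all small $t$, if $\sigma$ is small enough.

Suppose that $\w-\psi$ is positive somewhere. Then it attains a positive maximum at a time in $(0,T)$. We may take the maximum point to have $s\ge\sigma$, since $\w$ is nondecreasing and $\psi$ is independent of $s$ on $[0,\sigma]$. If $\diam M\le2S$, then $\w$ is independent of $s$ for $s\ge S$, and we may take $s\le S$. In the other case $\w<\psi$ at $s=S+2\sigma$. Either way there is an interior maximum, contradicting Theorem \ref{thm mfd}. Thus $\w\le\psi\le\vp+c+\e/(T-t)$ for $s\le S$, and we let $\e\to0$.
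\end{proof}

\begin{corollary}\label{cor gradient}
Let $M$ be complete with $\Ric\ge0$, and assume \eqref{E} with $\kappa=0$ and $\alpha=\alpha(q)$. Let $u$ be a continuous solution of \eqref{eq mfd} on $M\times[0,T)$ with finite oscillation $\Theta$, and let $u(\cdot,0)$ be uniformly continuous. Let $\Phi$ be a smooth solution of $\Phi_t=\alpha(\Phi')\Phi''$ on $[0,\infty)\times(0,\infty)$ with $\Phi(0,t)=0$ and $\Phi'\ge0$. Suppose that $\Phi\to\Theta/2$ as $s\to\infty$, and as $t\to0$ for each $s>0$. Then
\[
|u(x,t)-u(y,t)|\le2\Phi\big(d(x,y)/2,t\big).
\]
\end{corollary}

\begin{proof}
Fix $c>0$. By uniform continuity, $\Phi(\cdot,\tau)+c$ dominates the modulus of $u(\cdot,0)$ for small $\tau>0$. For large $S$ we have $\Phi(S,t+\tau)+c\ge\Theta/2$ on $[0,T]$. Apply Proposition \ref{prop comparison} to $\Phi(s,t+\tau)$. Then let $\tau\to0$ and $c\to0$.
\end{proof}

For the normalized $p$-Laplacian, $G=-(p-1)A-B$, this gives $|Du|\le\Theta/(2\sqrt{\pi(p-1)t})$. For graphical mean curvature flow, the function $\Phi$ of \cite[Section 2]{AC09} gives $1+|Du|^2\le\exp(2\Theta^2/t)$. These bounds do not depend on the initial modulus. We do not know whether the qualitative assumption of uniform continuity can be removed.

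Finally, take $G=-B$, the level set equation of mean curvature flow. We use the viscosity formulation of weak set flows \cite{Ilmanen}: a \emph{weak set flow} is a closed subset of $M\times[0,T)$ whose indicator function is a subsolution. Properly embedded hypersurfaces moving by mean curvature are examples.

\begin{corollary}\label{cor avoid}
Let $M^n$ be complete with $\Ric\ge(n-1)\kappa g$. Let $\mathcal X$ and $\mathcal Y$ be weak set flows, neither assumed compact, and let $d(t)$ be the distance between their time slices. If $0<d(0)<\infty$, then as long as both slices are nonempty,
\[
\sn_\kappa\big(d(t)/2\big)\ge e^{(n-1)\kappa t}\sn_\kappa\big(d(0)/2\big).
\]
In particular $d(t)\ge e^{(n-1)\kappa t}d(0)$, and the flows remain disjoint.
\end{corollary}

\begin{proof}
The function $u=\chi_{\mathcal X}$ is a subsolution and $v=1-\chi_{\mathcal Y}$ is a supersolution. The difference $u(x,t)-v(y,t)$ equals $1$ if $(x,t)\in\mathcal X$ and $(y,t)\in\mathcal Y$, and is nonpositive otherwise. The function
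\[
\vp(s,t)=\frac{e^{-(n-1)\kappa t}\sn_\kappa(s)}{2\sn_\kappa(d(0)/2)}
\]
solves \eqref{1D mfd} with $\alpha=0$ and $\beta=1$. It satisfies the initial inequality of Proposition \ref{prop comparison} with $c=0$.

If $\kappa\le0$, that proposition applies for all large $S$. It gives $1\le2\vp(d(x,y)/2,t)$ for all $x$ and $y$ in the two slices, which is the first claim. If $\kappa>0$, we argue with $\kappa'\in(0,\kappa)$ in place of $\kappa$ and with $S=\frac12\diam M$. By Myers' theorem, $S<S_{\kappa'}$. Then we let $\kappa'\uparrow\kappa$. The second claim follows from the convexity of $\sn_\kappa$ for $\kappa\le0$ and its concavity for $\kappa>0$.
\end{proof}

Equality holds in the first inequality for the two hypersurfaces at equal distance from a totally geodesic hypersurface in the space form of curvature $\kappa$. Each of them moves with normal velocity $(n-1)T_\kappa(d/2)$.

\begin{thebibliography}{99}

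\bibitem{AC09a} B.~Andrews and J.~Clutterbuck, Lipschitz bounds for solutions of quasilinear parabolic equations in one space variable, \emph{J. Differential Equations} 246 (2009), 4268--4283.

\bibitem{AC09} B.~Andrews and J.~Clutterbuck, Time-interior gradient estimates for quasilinear parabolic equations, \emph{Indiana Univ. Math. J.} 58 (2009), 351--380.

\bibitem{AC13} B.~Andrews and J.~Clutterbuck, Sharp modulus of continuity for parabolic equations on manifolds and lower bounds for the first eigenvalue, \emph{Anal. PDE} 6 (2013), 1013--1024.

\bibitem{AN12} B.~Andrews and L.~Ni, Eigenvalue comparison on Bakry-Emery manifolds, \emph{Comm. Partial Differential Equations} 37 (2012), 2081--2092.

\bibitem{BG} G.~Barles and C.~Georgelin, A simple proof of convergence for an approximation scheme for computing motions by mean curvature, \emph{SIAM J. Numer. Anal.} 32 (1995), 484--500.

\bibitem{CCMS} O.~Chodosh, K.~Choi, C.~Mantoulidis and F.~Schulze, Mean curvature flow with generic initial data, arXiv:2003.14344.

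\bibitem{CIL} M.~G. Crandall, H.~Ishii and P.-L. Lions, User's guide to viscosity solutions of second order partial differential equations, \emph{Bull. Amer. Math. Soc.} 27 (1992), 1--67.

\bibitem{Cranston} M.~Cranston, Gradient estimates on manifolds using coupling, \emph{J. Funct. Anal.} 99 (1991), 110--124.

\bibitem{HW} O.~Hershkovits and B.~White, Avoidance for set-theoretic solutions of mean-curvature-type flows, arXiv:1809.03026.

\bibitem{Ilmanen} T.~Ilmanen, The level-set flow on a manifold, \emph{Proc. Sympos. Pure Math.} 54, Part 1 (1993), 193--204.

\bibitem{Ishii} H.~Ishii, Perron's method for Hamilton-Jacobi equations, \emph{Duke Math. J.} 55 (1987), 369--384.

\bibitem{JL25} T.~Jeffres and X.~Li, Gradient bounds for viscosity solutions to certain elliptic equations, arXiv:2511.02073.

\bibitem{Kruzhkov} S.~N. Kru\v{z}kov, Nonlinear parabolic equations with two independent variables, \emph{Trudy Moskov. Mat. Ob\v{s}\v{c}.} 16 (1967), 329--346.

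\bibitem{Li16} X.~Li, Moduli of continuity for viscosity solutions, \emph{Proc. Amer. Math. Soc.} 144 (2016), 1717--1724.

\bibitem{Li21} X.~Li, Modulus of continuity estimates for fully nonlinear parabolic equations, arXiv:2006.16631.

\bibitem{LW17} X.~Li and K.~Wang, Moduli of continuity for viscosity solutions on manifolds, \emph{J. Geom. Anal.} 27 (2017), 557--576.

\bibitem{PP13} A.~Porretta and E.~Priola, Global Lipschitz regularizing effects for linear and nonlinear parabolic equations, \emph{J. Math. Pures Appl.} 100 (2013), 633--686.

\bibitem{SY} R.~Schoen and S.-T. Yau, \emph{Lectures on Differential Geometry}, International Press, 1994.

\bibitem{Wang} L.~Wang, On the regularity theory of fully nonlinear parabolic equations: I, \emph{Comm. Pure Appl. Math.} 45 (1992), 27--76.

\bibitem{White} B.~White, The avoidance principle for noncompact hypersurfaces moving by mean curvature flow, arXiv:2401.13966.

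\end{thebibliography}

\end{document}
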